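# Point vortex equilibria in bounded planar domains for any number of vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two existence theorems for critical points of the $N$-vortex Hamiltonian, both for every $N\ge2$ and without symmetry. First, for non-resonant vortex strengths, an equilibrium exists in every smooth bounded domain if and only if $\sum_{i\ne j}\Gamma_i\Gamma_j<0$. In multiply connected domains no sign condition is needed. Second, the alternating strengths $\Gamma_i=\pm1$, which are resonant for $N\ge5$, admit a nondegenerate equilibrium in an open dense set of domains. They also admit one in every domain for an open dense set of boundary fluxes.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded $C^2$ domain and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. For $x$ near $\partial\Omega$, let $x^*$ be its reflection in $\partial\Omega$. Let $N\ge2$ and $\Gamma_i\in\mathbb R\setminus\{0\}$. On
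$$F_N\Omega=\{x\in\Omega^N:x_i\ne x_j\text{ for }i\ne j\}$$
consider
$$H(x)=\sum_i\Gamma_i^2h(x_i)+\sum_{i\ne j}\Gamma_i\Gamma_jG(x_i,x_j)+f(x),\qquad f\in C^1(\overline\Omega^N).\tag{1}$$
Here $G(x,y)=g(x,y)-\frac1{2\pi}\log|x-y|$ and $h(x)=g(x,x)$. We assume the following, which is part of the hypotheses of [BP].

- **(G1)** $g\in C^1(\Omega\times\Omega)$ is symmetric.
- **(G2)** $G$ and $\nabla G$ are bounded on $\{|x-y|\ge\varepsilon\}$ for each $\varepsilon>0$.
- **(G3)** $g(x,y)-\frac1{2\pi}\log|x^*-y|$ and its gradient are bounded for $x,y$ near $\partial\Omega$.

These properties hold for the Dirichlet and hydrodynamic Green functions of $C^3$ domains [BPW, Ku]. The *Kirchhoff–Routh function* $H_{KR}$ is the case where $G$ is the Dirichlet Green function and $f=2\sum_i\Gamma_i\psi_0(x_i)$. The harmonic function $\psi_0\in C^1(\overline\Omega)$ describes the boundary flux. Critical points of $H_{KR}$ are the point vortex equilibria.

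For $I\subset\{1,\dots,N\}$ put
$$Q(I)=\sum_{i,j\in I,\ i\ne j}\Gamma_i\Gamma_j,\qquad Q=Q(\{1,\dots,N\}).$$
Call $\Gamma$ *non-resonant* if $Q(I)\ne0$ whenever $|I|\ge2$.

### Previous results

For strengths of mixed sign in domains without symmetry, the best results I know are these.

- **$N=2$.** A critical point exists if $\Gamma_1\Gamma_2<0$ [BaP, BP].
- **$N=3,4$.** Bartsch and Pistoia [BP], correcting and extending [BPW], assume alternating signs and $Q(I)<0$ for all $|I|\ge3$. For $N=4$ they also assume $|\Gamma_2|<|\Gamma_1|+|\Gamma_3|$ and $|\Gamma_3|<|\Gamma_2|+|\Gamma_4|$.
- **General $N$.** Kuhl [Ku] assumes non-resonance and
$$\sum_{i\in I}\Gamma_i^2>\sum_{i,j\in I,\ i\ne j}|\Gamma_i\Gamma_j|\qquad\text{for all }|I|\ge2,\tag{K}$$
with a weaker variant in strictly convex domains. In simply connected domains he also needs alternating signs and monotone $|\Gamma_i|$. He suggests that (K) is unnecessary.

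Non-resonance alone suffices on closed surfaces other than $S^2$ and $\mathbb RP^2$ [ABF]. For the model case $\Gamma_i=(-1)^{i+1}$ with $N\ge5$, existence was known under symmetry assumptions, such as an axis of symmetry [BPW].

### New results

**Theorem A.** *Let $N\ge2$ and let $\Gamma$ be non-resonant. Assume that $Q<0$ or that $\Omega$ is not simply connected.*

1. *$H$ has a critical point, and its critical set is compact.*
2. *There are a compact set $K\subset F_N\Omega$ and $\delta>0$ such that every $F\in C^1(F_N\Omega)$ with $\|F-H\|_{C^1(K)}<\delta$ has a critical point in $K$.*
3. *If $Q<0$ and $H$ is a $C^2$ Morse function, then $H$ has at least $2(N-2)!$ critical points.*

*Conversely, if $Q\ge0$, then $H_{KR}$ with $\psi_0=0$ has no critical point in the disc.*

Theorem A contains the existence statements for $H$ in [BP] and the two existence theorems of [Ku]. It removes (K), the alternation of signs and the monotonicity. Part 2 is the property that [BP, §5] uses to pass from point vortices to steady Euler flows.

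Now put $\sigma_i=(-1)^{i+1}$. For $N\ge5$ the vector $\Gamma=\sigma$ is resonant, because three positive unit vortices and one negative one have $Q(I)=0$. We treat this case by a different method.

**Theorem B.** *Let $N\ge2$ and $\Gamma=\sigma$. Let $\Omega$ be a bounded $C^{k,\alpha}$ domain, where $k\ge3$ and $0<\alpha<1$.*

1. *Let $\psi_0=0$. For an open dense set of $C^{k,\alpha}$ embeddings $\theta:\overline\Omega\to\mathbb R^2$, the function $H_{KR}$ of $\theta(\Omega)$ has a nondegenerate critical point.*
2. *Keep $\Omega$ fixed. For an open dense set of harmonic $\psi_0\in C^1(\overline\Omega)$, the function $H_{KR}$ has a nondegenerate critical point.*

By Baire's theorem, a generic domain carries alternating equilibria for all $N$ simultaneously. I do not prove that *every* domain does so when $\psi_0=0$. Proposition 7 gives an explicit overdetermined system that must be solvable in any domain where existence fails.

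## 2. Proof of Theorem A

For $x,y$ near $\partial\Omega$ we have $|x^*-y|\ge d(x)$ and $|x-x^*|=2d(x)$. Hence $|x^*-y|$ is comparable to $d(x)+|x-y|$. Together with (G1)–(G3) this gives, uniformly in $x,y\in\Omega$,
$$2\pi h(x)=\log d(x)+O(1),\qquad 2\pi G(x,y)=\log\Big(1+\frac{d(x)}{|x-y|}\Big)+O(1).\tag{2}$$

### 2.1 Compactness

For interior collisions the next estimate, and its use in deformation arguments, are due to Kuhl [Ku]; see also [ABF]. The new point is that collisions with the boundary require no condition on $\Gamma$.

**Lemma 1.** *Let $\Gamma$ be non-resonant and let $a$ be a boundary point of $F_N\Omega$ in $\mathbb C^N$. There is $c>0$ such that $|\nabla H(x)|\ge c/|x-a|$ for all $x\in F_N\Omega$ near $a$.*

*Proof.* Choose $z_0$ among the $a_i$ so that, with $I=\{i:a_i=z_0\}$, either $z_0\in\partial\Omega$ or $|I|\ge2$. For a $C^1$ vector field $X$ with $X(z_0)=0$, put
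$$D=\sum_{i\in I}X(x_i)\cdot\nabla_{x_i}.$$
Since $|X(x_i)|\le C|x-a|$ for $i\in I$, it suffices to find $X$ such that $DH(x)$ has a nonzero limit as $x\to a$. The term $f$ contributes $o(1)$ to $DH$. By (G2), so do the terms coupling $I$ to its complement.

If $z_0\in\Omega$, take $X(z)=z-z_0$. Then $DH\to-Q(I)/2\pi\ne0$.

If $z_0\in\partial\Omega$, parametrize the boundary by arc length as $\gamma(s)$, with $\gamma(0)=z_0$, inner normal $\nu$, and $\nu'=-\kappa\gamma'$. On a full neighbourhood of $z_0$ define
$$X(\gamma(s)+t\nu(s))=s\gamma'(s)+t\nu(s).$$
This field is $C^1$, and its derivative at $z_0$ is the identity. Therefore
$$X(z)-X(w)=z-w+o(|z-w|)\qquad\text{as }z,w\to z_0.$$
Let $z=\gamma(s)+t\nu(s)\in\Omega$ move with velocity $X(z)$. Then $z^*$ moves with velocity
$$s\,\frac{1+\kappa t}{1-\kappa t}\,\gamma'-t\nu=X(z^*)+O(|s|t).$$
Moreover $t\le|z^*-w|$ for every $w\in\Omega$. Thus, for $i,j\in I$,
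$$D\log|x_i^*-x_j|\to1,\qquad\text{and}\qquad D\log|x_i-x_j|\to1\ \text{ if }i\ne j.$$
By (G3), $Dh(x_i)\to1/2\pi$ and $DG(x_i,x_j)\to0$. Hence $DH\to\frac1{2\pi}\sum_{i\in I}\Gamma_i^2>0$. ∎

In particular, $K_0=\{|\nabla H|\le1\}$ is compact. Choose a smooth function $\lambda$ comparable to $1+|\nabla H|$, and give $F_N\Omega$ the metric $\lambda^2|dx|^2$.

This metric is complete. Indeed, a curve of finite length has finite Euclidean length, so it converges to some $a\in\overline\Omega^N$. If $a\notin F_N\Omega$, Lemma 1 bounds its length near $a$ from below by a multiple of the total variation of $\log|x-a|$, which is infinite.

In this metric, $dH$ is bounded away from zero outside $K_0$. So the Palais–Smale condition holds, and the standard deformation lemma and Morse inequalities apply. In particular:

**(D)** If $H$ has no critical point, then $\{H\ge b\}$ is a deformation retract of $F_N\Omega$ for every $b$.

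### 2.2 The case $Q<0$

Let $M=\{z\in F_N\mathbb C:z_1=0,\ z_2=1\}$. Translations and complex dilations give
$$F_N\mathbb C\cong M\times\mathbb C\times\mathbb C^*.$$
Let $\Pi:F_N\mathbb C\to M$ be the projection.

**Lemma 2.** *If $Q<0$ and $M_0\subset M$ is compact, then $H$ is bounded above on $F_N\Omega\cap\Pi^{-1}(M_0)$.*

*Proof.* On this set all distances $|x_i-x_j|$ are comparable to $\ell=|x_1-x_2|$, and $|d(x_i)-d(x_1)|\le C\ell$. By (2),
$$2\pi H(x)=\sum_i\Gamma_i^2\log d(x_i)+Q\log\big(1+d(x_1)/\ell\big)+O(1).$$
The right side is bounded above. ∎

**Lemma 3.** *There are a rank one complex local system $\mathcal K$ on $M$ and a compact set $M_0\subset M$ such that $\dim\mathrm H^*(M;\mathcal K)\ge(N-2)!$ and the restriction $\mathrm H^*(M;\mathcal K)\to\mathrm H^*(M\setminus M_0;\mathcal K)$ is zero.*

*Proof.* For $N=2$, $M$ is a point and we take $M_0=M$. Let $N\ge3$. We use two standard facts.

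First, $M$ is the moduli space $M_{0,N+1}$. It has a smooth projective compactification whose boundary is a normal crossing divisor [Kn]. The components $D_I$ of this divisor correspond to the collisions of the subsets $I$ with $2\le|I|\le N-1$.

Second, if a rank one local system $\mathcal K$ has nontrivial monodromy around every $D_I$, then $\mathrm H_c^*(M;\mathcal K)\to\mathrm H^*(M;\mathcal K)$ is an isomorphism [EV, §1]. The reason is that near a boundary point $M$ is a product of discs and at least one punctured disc. The cohomology of $\mathcal K$ on this product vanishes by the Künneth formula.

Take the local system of branches of $\prod_{i<j}(z_i-z_j)^{1/\binom N2}$. Its monodromy around $D_I$ is
$$\exp\Big(2\pi\mathrm i\tbinom{|I|}2\big/\tbinom N2\Big)\ne1.$$
So every cohomology class has a compactly supported representative. The cohomology is finite dimensional, so one compact set $M_0$ serves for all classes.

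Finally, $M=F_{N-2}(\mathbb C\setminus\{0,1\})$. Forgetting one point at a time gives the Euler characteristic $(-1)(-2)\cdots(-(N-2))$. This is also the Euler characteristic of $\mathrm H^*(M;\mathcal K)$, which proves the dimension bound. ∎

Pull $\mathcal K$ back by $\Pi$. By the Künneth formula, $\mathrm H^*(F_N\mathbb C;\mathcal K)$ has dimension at least $2(N-2)!$, and it restricts to zero on $\Pi^{-1}(M\setminus M_0)$. By Lemma 2, it restricts to zero on $\{H\ge b\}$ for large $b$.

On the other hand, it restricts injectively to $F_N\Omega$. This is because, for a disc $B\subset\Omega$, the inclusion $F_NB\subset F_N\mathbb C$ is a homotopy equivalence. The exact sequence of the pair now gives
$$\dim\mathrm H^*(F_N\Omega,\{H\ge b\};\mathcal K)\ge2(N-2)!.$$
Part 1 follows from (D), and part 3 from the Morse inequalities with coefficients in $\mathcal K$.

### 2.3 Multiply connected domains

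We use the linking of [DKM, Ku]. Choose $z_*$ in a bounded component of $\mathbb C\setminus\overline\Omega$, and define
$$\Theta:F_N\Omega\to(S^1)^N,\qquad\Theta_i(x)=\frac{x_i-z_*}{|x_i-z_*|}.$$
Choose $N$ disjoint closed curves in $\Omega$, each winding once around $z_*$. Their product is a torus in $F_N\Omega$ on which $\Theta$ has degree one. Hence every deformation of this torus meets every fibre $\Theta^{-1}(\zeta)$.

If the $\zeta_i$ are distinct, the distances $|x_i-x_j|$ are bounded below on this fibre. By (2), $H$ is bounded above there. So the torus cannot be deformed into $\{H\ge b\}$ for large $b$, and (D) gives a critical point.

### 2.4 Stability and sharpness

Choose $\chi\in C_c^\infty(F_N\Omega)$ equal to $1$ near $K_0$, and let $K=\operatorname{supp}\chi$. The function $\widetilde H=H+\chi(F-H)$ again has the form (1), so it has a critical point. For small $\delta$ we have $|\nabla\widetilde H-\nabla H|<1$. That critical point therefore lies in $K_0$, near which $\widetilde H=F$. This proves part 2.

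In the unit disc with $\psi_0=0$ we have $2\pi g(x,y)=\log|1-x\bar y|$. Hence
$$2\pi H_{KR}(x)=-\sum_{k\ge1}\frac1k\Big|\sum_i\Gamma_ix_i^k\Big|^2-\sum_{i\ne j}\Gamma_i\Gamma_j\log|x_i-x_j|.$$
Differentiating along $x\mapsto tx$ at a critical point gives
$$Q=-2\sum_{k\ge1}\Big|\sum_i\Gamma_ix_i^k\Big|^2.$$
The $x_i$ are distinct and at least one is nonzero. By the Vandermonde determinant the inner sums cannot all vanish, so $Q<0$. This completes the proof of Theorem A. ∎

## 3. A min-max theorem for the sinh-Poisson equation

For resonant strengths Lemma 1 is not available. We therefore carry out the min-max argument for a partial differential equation, and recover the vortices as blow-up points.

From now on $\Omega$ is $C^3$, $G$ is the Dirichlet Green function, and $\|\cdot\|$ is the $L^2$ norm. Let $p=\lceil N/2\rceil$, $q=\lfloor N/2\rfloor$ and $\varphi=8\pi\psi_0$. For large $L$ put
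$$L_+=L,\qquad L_-=\sqrt2\,L,\qquad c_L=8\pi(pL_++qL_-).$$
The irrational ratio will let us read off both $p$ and $q$ from the energy. For $u\in H_0^1(\Omega)$ define
$$\omega_\pm(u)=e^{\pm(u+\varphi)-L_\pm},\qquad\mathcal M(u)=\int_\Omega(\omega_++\omega_-),\qquad J(u)=\tfrac12\|\nabla u\|^2-\mathcal M(u).$$
Critical points of $J$ solve
$$-\Delta u=\omega_+-\omega_-\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{3}$$

For fixed $L$, the functional $J$ satisfies the Palais–Smale condition. Indeed $J(u)-\frac13J'(u)u\ge\frac16\|\nabla u\|^2-C$, and the nonlinearity is compact by Trudinger's inequality.

**Proposition 4.** *For every large $L$, problem (3) has a solution $u_L$ with $J(u_L)=c_L+O(1)$.*

### 3.1 Two lemmas

Let $E$ be the function (1) with $\Gamma=\sigma$ and $f=0$. Consider the $(N+1)$-dimensional manifold of ordered horizontal rows
$$\mathcal L=\{y\in F_N\Omega:\ y_j=t_j+\mathrm i\eta,\ \ t_1<\dots<t_N,\ \ \eta\in\mathbb R\}.$$
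The next lemma is a variant of an estimate in [BPW, Ku].

**Lemma 5.** *For every $\Lambda$, the set $\{y\in\mathcal L:E(y)\ge-\Lambda\}$ is compact.*

*Proof.* For $j>i$ let $\ell_{ij}=\log(1+d(y_i)/(t_j-t_i))$, and put $\ell_{i,N+1}=0$. These numbers decrease in $j$. By (2) and the alternating series estimate,
$$2\pi E(y)\le\sum_i\log d(y_i)-2\sum_{i<N}(\ell_{i,i+1}-\ell_{i,i+2})+C.$$
Each difference in the second sum is nonnegative. So $E\ge-\Lambda$ bounds every $d(y_i)$ from below and every difference from above. Descending induction on $i$, starting at $i=N-1$, then bounds each gap $t_{i+1}-t_i$ from below. ∎

The second lemma is an improved Moser–Trudinger inequality in the spirit of [CL2], in which we track the dependence on the centres.

**Lemma 6.** *Suppose the discs $B_i=B_{2r}(y_i)$, $1\le i\le N$, have disjoint closures contained in $\Omega$. For each $u\in H_0^1(\Omega)$ there are points $\xi_i\in\overline B_r(y_i)$ such that*
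$$\tfrac12\|\nabla u\|^2\ge8\pi\sum_i\log\int_{B_r(y_i)}e^{\sigma_iu}-32\pi^2E(\xi)-NC_0,$$
*where $C_0>0$ is an absolute constant. The same holds for any number of discs and any signs $\sigma_i=\pm1$, with the corresponding $E$.*

*Proof.* Decompose $u=v+\sum_iw_i$ orthogonally in $H_0^1(\Omega)$, with $w_i\in H_0^1(B_i)$ and $v$ harmonic in each $B_i$. Let $\xi_i$ maximize $\sigma_iv$ on $\overline B_r(y_i)$. Moser's inequality [Mo] on $B_i$ gives
$$\log\int_{B_r(y_i)}e^{\sigma_iu}\le\sigma_iv(\xi_i)+\frac1{16\pi}\|\nabla w_i\|^2+2\log r+C.\tag{4}$$

Let $k_i=G(\cdot,\xi_i)-G_{B_i}(\cdot,\xi_i)\in H_0^1(\Omega)$, where $G_{B_i}$ is extended by zero. Then $-\Delta k_i$ is the harmonic measure of $B_i$ at $\xi_i$. Consequently
$$\int\nabla k_i\cdot\nabla v=v(\xi_i),\qquad\int\nabla k_i\cdot\nabla k_j=G(\xi_i,\xi_j)\quad(i\ne j),$$
and
$$\|\nabla k_i\|^2=h(\xi_i)-h_{B_i}(\xi_i)\le h(\xi_i)-\frac1{2\pi}\log r.$$
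It follows that
$$8\pi\sum_i\sigma_iv(\xi_i)\le\tfrac12\|\nabla v\|^2+32\pi^2\Big\|\sum_i\sigma_i\nabla k_i\Big\|^2\le\tfrac12\|\nabla v\|^2+32\pi^2E(\xi)-16\pi N\log r.$$
Multiply (4) by $8\pi$ and sum over $i$. The terms containing $\log r$ cancel, and the lemma follows. ∎

We will also use the following consequence. Suppose $L\to\infty$ and $\omega_\pm(u_L)\rightharpoonup\mu_\pm$ as measures on $\overline\Omega$, where the $u_L\in H_0^1(\Omega)$ are arbitrary. If $\operatorname{supp}\mu_\pm$ contains at least $n_\pm$ points, then
$$\tfrac12\|\nabla u_L\|^2\ge8\pi(n_+L_++n_-L_-)-O(1).\tag{5}$$
To see this, extend the positive and negative parts of $u_L$ by zero to a disc containing $\overline\Omega$. Apply Lemma 6 in that disc to each part separately, with all signs positive and with centres at the chosen support points. Then add the two inequalities.

### 3.2 Proof of Proposition 4

**Step 1: test functions.** We may assume $\overline B_{N\varepsilon}(0)\subset\Omega$. Consider the $(N-1)$-torus
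$$T=\{x:\ x_1=0,\ \ x_k=k\varepsilon e^{\mathrm i\vartheta_k}\ \ (2\le k\le N)\}.$$
For $S>1$ let $A=T\times[1/S,S]^N$. Given $(x,s)\in A$, put
$$b_i=h(x_i)+\sum_{j\ne i}\sigma_i\sigma_jG(x_i,x_j)+\sigma_i\psi_0(x_i),\qquad\delta_i^2=\frac\pi{s_i}\,e^{8\pi b_i-L_{\sigma_i}}.$$
Let $P_i\in H_0^1(\Omega)$ solve $-\Delta P_i=8\delta_i^2(\delta_i^2+|z-x_i|^2)^{-2}$, and set $u_{x,s}=\sum_i\sigma_iP_i$.

By the maximum principle, $P_i\ge0$ and
$$P_i(z)=-2\log(\delta_i^2+|z-x_i|^2)+8\pi g(z,x_i)+O(\delta_i^2).$$
Since $\int_{\mathbb C}(\delta^2+|z|^2)^{-2}=\pi/\delta^2$, the choice of $\delta_i$ gives
$$\omega_\pm(u_{x,s})\rightharpoonup\sum_{\sigma_i=\pm1}s_i\,\boldsymbol\delta_{x_i}\qquad\text{as }L\to\infty,\text{ uniformly on }A.\tag{6}$$
Here $\boldsymbol\delta_x$ is the Dirac mass at $x$.

Integration by parts gives $\|\nabla P_i\|^2=-32\pi\log\delta_i+O(1)$, and $\int\nabla P_i\cdot\nabla P_j=O(1)$ for $i\ne j$. These errors are uniform for $x\in T$ and all $\delta_i\le1$. Hence, for $L\ge L(S)$,
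$$J(u_{x,s})\le c_L+\sum_i(8\pi\log s_i-s_i)+C\le c_L+C_1,\tag{7}$$
where $C$ and $C_1>0$ are independent of $S$ and $L$.

**Step 2: a constraint.** We fix the remaining constants in the following order.

- Put $C_2=8\pi N\|\varphi\|_\infty+32\pi^2+NC_0+N+1$.
- Choose $\Lambda$ so that $32\pi^2\Lambda>C_1+C_2$, and so that $E>-\Lambda$ at all coordinate permutations of points of $T$. Let $Y=\{y\in\mathcal L:E(y)>-\Lambda\}$. By Lemma 5, its closure $\overline Y$ is a compact subset of $\mathcal L$.
- Choose $r>0$ so that, for all $y\in\overline Y\cup T$, the discs $B_{2r}(y_i)$ have disjoint closures in $\Omega$, and $|E(\xi)-E(y)|\le1$ whenever all $|\xi_i-y_i|\le r$.
- Choose $C_3>0$ with $C_3>C_2+32\pi^2\max_{\overline Y}E$.
- Using (7), choose $S$ so that $J(u_{x,s})\le c_L-C_3$ on $\partial A$ for all large $L$.

Take $\chi\in C_c^\infty(B_r(0))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Define a continuous map $\Psi:H_0^1(\Omega)\times\overline Y\to(\mathbb R\times\mathbb C)^N$ by
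$$\Psi_i(u,y)=\Big(\int\chi(z-y_i)\,\omega_{\sigma_i}(u)-1,\ \ \int\chi(z-y_i)(z-y_i)\,\omega_{\sigma_i}(u)\Big).$$

*Claim.* For large $L$, the conditions
$$\Psi(u,y)=0,\qquad\mathcal M(u)\le N+1,\qquad J(u)\le c_L+C_1$$
imply
$$y\in Y,\qquad J(u)>c_L-C_3,\qquad\mathcal M(u)<N+1.\tag{8}$$

The equation $\Psi=0$ gives $\int_{B_r(y_i)}e^{\sigma_iu}\ge e^{L_{\sigma_i}-\|\varphi\|_\infty}$. By Lemma 6,
$$J(u)\ge c_L-32\pi^2E(y)-C_2.$$
This proves the first two assertions of (8).

Suppose the third fails along a sequence $L\to\infty$. Pass to limits $y_L\to y$ and $\omega_\pm\rightharpoonup\mu_\pm$. Then $\mu_++\mu_-$ has total mass $N+1$. The equation $\Psi=0$ passes to the limit, so $\operatorname{supp}\mu_{\sigma_i}$ meets $B_r(y_i)$ for each $i$.

Since $\frac12\|\nabla u\|^2\le c_L+O(1)$, inequality (5) shows that the supports of $\mu_+$ and $\mu_-$ have exactly $p$ and $q$ points. Thus there is one atom in each $B_r(y_i)$, and no other mass. The second component of the limit equation places this atom at $y_i$, and the first gives it mass $1$. The total mass is then $N$, a contradiction. The claim is proved.

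**Step 3: a degree that would vanish.** Suppose $L$ is large and $J$ has no critical value in $[c_L-C_3,c_L+C_1]$. The deformation lemma gives a homotopy $u_a^\tau$, for $a\in A$ and $\tau\in[0,1]$, with these properties: $u_a^0=u_a$, the value $J(u_a^\tau)$ is nonincreasing in $\tau$, and $J(u_a^1)\le c_L-C_3$.

Consider the maps $(a,y)\mapsto\Psi(u_a^\tau,y)\in\mathbb R^{3N}$ on the oriented $3N$-dimensional manifolds
$$\mathcal O_\tau=\{(a,y)\in\operatorname{int}A\times Y:\ \mathcal M(u_a^\tau)<N+1\}.$$
The set of $(\tau,a,y)\in[0,1]\times A\times\overline Y$ with $\Psi=0$ and $\mathcal M\le N+1$ is compact. By (8) and the choice of $S$, it lies in the open set $\bigcup_\tau\{\tau\}\times\mathcal O_\tau$, and it contains no point with $\tau=1$. By homotopy invariance, the Brouwer degree at $\tau=0$ is zero.

**Step 4: the degree is not zero.** By (6), at $\tau=0$ the map converges uniformly on $A\times\overline Y$ to
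$$\Psi_i^\infty(x,s,y)=\sum_{j:\ \sigma_j=\sigma_i}s_j\,\chi(x_j-y_i)\,(1,\ x_j-y_i)-(1,0).$$
Each disc $B_r(y_i)$ contains at most one $x_j$. So the zeros of $\Psi^\infty$ are exactly the points with $s=(1,\dots,1)$ and $y_i=x_{\beta(i)}$, where $\beta$ is a permutation satisfying $\sigma_{\beta(i)}=\sigma_i$.

At such a zero $\eta=0$ and every $\vartheta_k\in\{0,\pi\}$. Hence the zeros are finite in number. There is at least one, given by $\vartheta=0$ and $\beta=\mathrm{id}$. At each zero $\sum s_i=N$, so a fixed neighbourhood of it lies in $\mathcal O_0$ for large $L$.

At a zero, $\Psi^\infty$ has the same derivative as the map with components
$$s_{\beta(i)}-1,\qquad\operatorname{Re}x_{\beta(i)}-t_i,\qquad\operatorname{Im}x_{\beta(i)}-\eta.$$
Group the components in this way, and group the variables as $s$, $t$ and $(\eta,\vartheta_2,\dots,\vartheta_N)$. The derivative is then block diagonal. Its three blocks have determinants
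$$\operatorname{sgn}\beta,\qquad(-1)^N,\qquad-\operatorname{sgn}\beta\prod_{k=2}^Nk\varepsilon\cos\vartheta_k.$$

The number of $k$ with $\cos\vartheta_k=-1$ is the number of points to the left of $x_1$. It equals $i-1$, where $\beta(i)=1$. Since $\sigma_i=\sigma_1=1$, this number is even.

All zeros therefore have the same local degree $(-1)^{N+1}$. So the degree at $\tau=0$ is nonzero for large $L$. This contradicts Step 3 and proves Proposition 4. ∎

## 4. Blow-up analysis

Write $\partial=\partial/\partial z$. For $x\in F_n\Omega$ and nonzero real numbers $m_1,\dots,m_n$, put
$$\psi=\psi_0+\sum_jm_jG(\cdot,x_j),\qquad R_i=\psi+\frac{m_i}{2\pi}\log|\cdot-x_i|.\tag{9}$$
The function $R_i$ is harmonic near $x_i$. For the strengths $m$ we have $\nabla_{x_i}H_{KR}=2m_i\nabla R_i(x_i)$.

Call $(\Omega,\psi_0)$ *exceptional* if there are $n\ge1$, $x\in F_n\Omega$ and real numbers $m_i$ with $|m_i|\ge1$, not all of modulus one, such that
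$$\partial R_i(x_i)=0\ \text{ for all }i,\qquad\partial^3R_i(x_i)=0\ \text{ whenever }|m_i|>1.\tag{10}$$

**Proposition 7.** *If $(\Omega,\psi_0)$ is not exceptional, then $H_{KR}$ with $\Gamma=\sigma$ has a critical point for every $N\ge2$.*

Steps 1–3 of the proof are versions of known arguments [BM, OS, JWYZ, RT], included for completeness. The cubic condition in (10) comes from a classical higher conservation law of the sinh-Gordon equation.

*Proof.* Let $u=u_L$ be given by Proposition 4. We let $L\to\infty$ and pass to subsequences freely.

**Step 1: concentration.** We have $\pm u=\log\omega_\pm+L_\pm\mp\varphi$ and $t\log t\ge-1$. Hence
$$2J(u)+2\mathcal M(u)=\|\nabla u\|^2=\int u(\omega_+-\omega_-)\ge(L-\|\varphi\|_\infty)\mathcal M(u)-2|\Omega|.$$
So $\mathcal M(u)$ is bounded, and we may assume $\omega_\pm\rightharpoonup\mu_\pm$ on $\overline\Omega$.

Suppose $z_0\in\overline\Omega$ and $\mu_+(\{z_0\})<2\pi$. Choose $\rho>0$ and $a<2\pi$ such that $\int_{\Omega\cap B_{2\rho}(z_0)}\omega_+\le a$ for large $L$. We use
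$$u(z)\le\int G(z,\cdot)\,\omega_+,\qquad0\le G(z,w)\le\frac1{2\pi}\log\frac{\operatorname{diam}\Omega}{|z-w|}.$$
Since $|z|^{-a/\pi}$ is locally integrable, Jensen's inequality bounds $e^u$ in $L^2(\Omega\cap B_\rho(z_0))$. So $\omega_+\to0$ in that space. The same representation then bounds $u$ from above on $\Omega\cap B_{\rho/2}(z_0)$, and $\omega_+\to0$ uniformly there. The same argument applies to $\omega_-$.

Thus $\mu_\pm$ are finite sums of atoms of mass at least $2\pi$, and $\omega_\pm\to0$ locally uniformly off $\operatorname{supp}\mu_\pm$. Let $Z$ be the union of the two supports. Write $Z\cap\Omega=\{x_1,\dots,x_n\}$ and $8\pi m_i=(\mu_+-\mu_-)(\{x_i\})$. Green's representation and elliptic estimates give
$$u\to u_\infty=8\pi\sum_im_iG(\cdot,x_i)\qquad\text{in }C^1_{\rm loc}(\overline\Omega\setminus Z)\text{ and in }C^\infty_{\rm loc}(\Omega\setminus Z).$$

**Step 2: there are no boundary atoms.** Suppose $-\Delta v=V_+e^{v-L_+}-V_-e^{-v-L_-}$ on $B_\rho(0)$, with $V_\pm\in C^1$. Multiplying by $z\cdot\nabla v$ gives the Pohozaev identity
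$$\sum_\pm\int_{B_\rho}(2V_\pm+z\cdot\nabla V_\pm)e^{\pm v-L_\pm}=\rho\int_{|z|=\rho}\Big((\partial_rv)^2-\tfrac12|\nabla v|^2+\sum_\pm V_\pm e^{\pm v-L_\pm}\Big).\tag{11}$$
It also holds on a half-disc, with the right side taken over the half-circle, provided $v=0$ on the diameter.

Suppose $z_0\in Z\cap\partial\Omega$. Flatten the boundary by a conformal map $\Phi$ from a half-disc, with $\Phi(0)=z_0$. By the Kellogg–Warschawski theorem, $\Phi$ is $C^2$ up to the diameter and $\Phi'\ne0$. Apply (11) to $v=u\circ\Phi$, with $V_\pm=|\Phi'|^2e^{\pm\varphi\circ\Phi}$.

For small $\rho$ we have $2V_\pm+z\cdot\nabla V_\pm\ge V_\pm$, so the lower limit of the left side is at least $2\pi$. The limit of the right side is $O(\rho^2)$, because $u_\infty$ is $C^1$ near $z_0$. This is impossible for small $\rho$. Hence $Z\subset\Omega$.

**Step 3: the masses.** Put $U=u+\varphi$ and $W(U)=e^{U-L_+}+e^{-U-L_-}$. Then
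$$-4\partial\bar\partial U=W'(U),\qquad W''=W,$$
and $U\to8\pi\psi$ off $Z$, with $\psi$ as in (9). Apply (11) to $U$ around $x_i$, with $V_\pm=1$. Letting first $L\to\infty$ and then $\rho\to0$ gives
$$(\mu_++\mu_-)(\{x_i\})=8\pi m_i^2.\tag{12}$$
So $m_i\ne0$ and $m_i^2\ge|m_i|$. That is, $|m_i|\ge1$.

**Step 4: two conservation laws.** Direct differentiation gives
$$\bar\partial\big((\partial U)^2\big)=-\tfrac12\,\partial\big(W(U)\big),$$
$$\bar\partial\Big((\partial^2U)^2+\tfrac14(\partial U)^4\Big)=-\tfrac14\,\partial\big(W(U)(\partial U)^2\big).$$
An identity $\bar\partial F_1=\partial F_2$ says that $F_1\,dz+F_2\,d\bar z$ is closed. Integrate these two forms over a small circle around $x_i$, on which $W(U)\to0$. We find that, for the meromorphic function $w=8\pi\partial\psi$, both $w^2$ and $(w')^2+\frac14w^4$ have zero residue at $x_i$.

With $\zeta=z-x_i$ we have
$$w=-\frac{2m_i}\zeta+a_0+a_1\zeta+a_2\zeta^2+\cdots,\qquad a_k=\frac{8\pi}{k!}\,\partial^{k+1}R_i(x_i).$$
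The first residue is $-4m_ia_0$, so $a_0=0$. The second residue is then
$$8m_ia_2-8m_i^3a_2=8m_i(1-m_i^2)\,a_2.$$
This proves (10).

Since $(\Omega,\psi_0)$ is not exceptional, every $m_i$ equals $\pm1$. By (12), $\mu_+$ and $\mu_-$ have disjoint supports and all their atoms have mass $8\pi$. Let $p'$ and $q'$ be their numbers of atoms.

**Step 5: counting the vortices.** We first show that
$$\max_{\overline\Omega}(\pm U)\le2L_\pm+o(L).\tag{13}$$
Consider the upper sign; the other is symmetric. Let $U(z_L)=\max U$. We may assume $U(z_L)-L_+\to\infty$. Put $\delta=e^{-(U(z_L)-L_+)/2}$.

The points $z_L$ tend to an atom of $\mu_+$, near which $\omega_-\to0$ uniformly. The functions $v_L(z)=U(z_L+\delta z)-U(z_L)$ satisfy
$$v_L\le v_L(0)=0,\qquad-\Delta v_L=e^{v_L}+o(1)\ \text{ locally uniformly}.$$
By Harnack's inequality and elliptic estimates, they converge locally uniformly to a solution of $-\Delta v=e^v$ on $\mathbb R^2$ with $\int e^v<\infty$. Every such solution has $\int e^v=8\pi$ [CL1].

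Fix $\epsilon\in(0,\frac12)$. For a suitable $R$ and large $L$, the disc $B_{R\delta}(z_L)$ carries $\omega_+$-mass at least $8\pi(1-\epsilon)$. Also $\int G(z_L,\cdot)\,\omega_-=O(1)$. Green's representation gives
$$U(z_L)\ge4(1-\epsilon)\log\frac1\delta-C_\epsilon=2(1-\epsilon)\big(U(z_L)-L_+\big)-C_\epsilon.$$
Since $\epsilon$ is arbitrary, (13) follows.

From (13) and $\|\nabla u\|^2=\int u(\omega_+-\omega_-)$ we obtain
$$\tfrac12\|\nabla u\|^2\le8\pi(p'L_++q'L_-)+o(L).$$
The reverse inequality is (5). Comparing with $J(u)=c_L+O(1)$ yields
$$p'+\sqrt2\,q'=p+\sqrt2\,q.$$
Hence $p'=p$ and $q'=q$. After relabelling, $m=\sigma$. The first condition in (10) then says that $x$ is a critical point of $H_{KR}$. ∎

## 5. Proof of Theorem B

In (10), each $m_i$ with $|m_i|>1$ adds one real unknown and two real equations. We show that the system therefore has no such solution for generic data. The transversality argument follows [BMP].

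Let $\theta$ denote the parameter: the embedding in part 1, or $\psi_0$ in part 2. It ranges over an open subset of a Banach space. Fix $n$, a subset $I\subset\{1,\dots,n\}$, and signs $m_i=\pm1$ for $i\notin I$. There are countably many such choices. The unknown
$$\xi=(x,(m_i)_{i\in I}),\qquad|m_i|>1\ \text{ for }i\in I,$$
ranges over an open subset of $\mathbb R^{2n+|I|}$. Define
$$\mathcal G(\theta,\xi)=\Big((\partial R_i(x_i))_{i\le n},\ (\partial^3R_i(x_i))_{i\in I}\Big)\in\mathbb C^{n+|I|}.$$

The function $g$ depends in a $C^1$ way on the domain and on its two arguments [BMP, Proposition 2.1]. By harmonicity, so do its derivatives. Thus $\mathcal G$ is $C^1$.

**The derivative $D_\theta\mathcal G$ is surjective.** In part 2 this follows from Hermite interpolation, taking real parts of complex polynomials as variations of $\psi_0$.

In part 1, write $\Omega$ for the current domain and move its boundary with normal velocity $V$. Hadamard's formula shows that each $R_i$ has variation
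$$\dot R_i(z)=\int_{\partial\Omega}V\,\partial_\nu\psi\ \partial_\nu G(z,\cdot)\,ds.$$
Suppose $D_\theta\mathcal G$ is not surjective. Then there are complex numbers $a_i,b_i$, not all zero, such that
$$v(w)=\operatorname{Re}\sum_i\big(a_i\partial_z+b_i\partial_z^3\big)G(z,w)\Big|_{z=x_i}$$
satisfies $\partial_\nu v\,\partial_\nu\psi=0$ on $\partial\Omega$.

Both $v$ and $\psi$ vanish on $\partial\Omega$. So one of them has zero Cauchy data on a boundary arc. By unique continuation it vanishes on the connected set $\Omega\setminus\{x_1,\dots,x_n\}$. This is impossible, because each of the two functions has a singularity.

**Generic regularity.** Let $B$ be a closed ball in $\xi$-space with rational centre and radius. Consider the open set of $\theta$ for which $\mathcal G(\theta,\cdot)$ is defined on $B$. Call $\theta$ *bad* if $\mathcal G(\theta,\cdot)$ has a zero in $B$ at which $D_\xi\mathcal G$ is not surjective. The bad set is relatively closed.

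The bad set also has empty interior. Given $\theta_0$, compactness of $B$ provides a finite-dimensional space $\mathcal V$ of variations on which $D_\theta\mathcal G$ is surjective near $\{\theta_0\}\times B$. There, the zeros with $\theta\in\theta_0+\mathcal V$ form a $C^1$ manifold of dimension $\dim\mathcal V-|I|\le\dim\mathcal V$. Sard's theorem applies to its projection onto $\theta_0+\mathcal V$, and regular values of this projection are not bad.

Taking the countable union over all choices, we obtain a residual set of $\theta$ for which $0$ is a regular value of every map $\mathcal G(\theta,\cdot)$.

**Conclusion.** Fix $\theta$ in this residual set. If $I\ne\emptyset$, the source of $\mathcal G(\theta,\cdot)$ has dimension $2n+|I|<2n+2|I|$, so there are no zeros. Thus the data are not exceptional, and Proposition 7 gives a critical point of $H_{KR}$. Regularity for $I=\emptyset$ and $m=\sigma$ says that this critical point is nondegenerate.

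Hence the set of parameters admitting a nondegenerate critical point is dense. It is open by the implicit function theorem. ∎

## References

- [ABF] M. Ahmedou, T. Bartsch, T. Fiernkranz, *Equilibria of vortex type Hamiltonians on closed surfaces*, arXiv:2203.13566.
- [BaP] D. Bartolucci, A. Pistoia, *Existence and qualitative properties of concentrating solutions for the sinh-Poisson equation*, IMA J. Appl. Math. 72 (2007).
- [BMP] T. Bartsch, A. M. Micheletti, A. Pistoia, *The Morse property for functions of Kirchhoff–Routh path type*, arXiv:1708.09315.
- [BP] T. Bartsch, A. Pistoia, *Critical points of the N-vortex Hamiltonian in bounded planar domains and steady state solutions of the incompressible Euler equations*, SIAM J. Appl. Math. 75 (2015); arXiv:1408.1748.
- [BPW] T. Bartsch, A. Pistoia, T. Weth, *N-vortex equilibria for ideal fluids in bounded planar domains and new nodal solutions of the sinh-Poisson and the Lane–Emden–Fowler equations*, Comm. Math. Phys. 297 (2010); erratum 333 (2015).
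- [BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991).
- [CL1] W. Chen, C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991).
- [CL2] W. Chen, C. Li, *Prescribing Gaussian curvatures on surfaces with conical singularities*, J. Geom. Anal. 1 (1991).
- [DKM] M. del Pino, M. Kowalczyk, M. Musso, *Singular limits in Liouville-type equations*, Calc. Var. 24 (2005).
- [EV] H. Esnault, E. Viehweg, *Logarithmic de Rham complexes and vanishing theorems*, Invent. Math. 86 (1986).
- [JWYZ] J. Jost, G. Wang, D. Ye, C. Zhou, *The blow up analysis of solutions of the elliptic sinh-Gordon equation*, Calc. Var. 31 (2008).
- [Kn] F. Knudsen, *The projectivity of the moduli space of stable curves II*, Math. Scand. 52 (1983).
- [Ku] C. Kuhl, *Equilibria for the N-vortex-problem in a general bounded domain*, J. Math. Anal. Appl. 433 (2016); arXiv:1502.06225.
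- [Mo] J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971).
- [OS] H. Ohtsuka, T. Suzuki, *Mean field equation for the equilibrium turbulence and a related functional inequality*, Adv. Differential Equations 11 (2006).
- [RT] T. Ricciardi, R. Takahashi, *Blowup behavior for a degenerate elliptic sinh-Poisson equation with variable intensities*, arXiv:1507.01449.
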